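\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\Sph}{\mathbf S}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\restr}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Phase-field approximation of non-oriented interfaces]{Sharp interface limit and profile stabilization for a phase-field model of non-oriented interfaces}
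\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bretin, Chambolle and Masnou introduced a Cahn--Hilliard--Willmore energy for interfaces which need not be boundaries. Its potential has one well and one obstacle, and its Willmore term carries a weight $\sigma_\eps\gg\eps^2$. Convergence of this energy was known only in dimension one and under radial symmetry. We remove the symmetry assumption in every dimension $d\geq2$. If the weight has a positive limit, sequences of bounded energy converge to integral varifolds with square integrable mean curvature, and the $\Gamma$-limit at smooth hypersurfaces with multiplicity is area plus Willmore energy. If the weight vanishes, the $\Gamma$-limit is the total mass, on all finite measures. We also find exactly how large the weight must be in order to enforce the one-dimensional profile. The condition $\sigma_\eps\gg\eps^2$ is not sufficient, and the sharp one is $\sigma_\eps\gg\eps^{2/d}$.
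\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A phase field with a double-well potential describes an interface as the transition between two bulk phases \cite{MM}. The interface is then necessarily a boundary, which is too restrictive for cracks, Steiner trees or soap films. Single-well energies of Ambrosio--Tortorelli type \cite{AT} do not have this limitation. However, they sustain an interface only when coupled with another term or a constraint. Moreover their optimal profile has a corner, so that it cannot be inserted in a second order energy.

Motivated by the numerical experiments of \cite{BDMT}, Bretin, Chambolle and Masnou proposed in \cite{BCM} to represent the interface by a smooth bump. Let $\Om\subset\R^d$ be a bounded open set and
\[
F(s)=s^2\Big(\frac12-2s\Big),\qquad \A(\Om)=\Big\{u\in H^2(\Om):\ 0\le u\le \frac14\Big\}.
\]
For $u\in\A(\Om)$, their energy is $\E_\eps(u)=P_\eps(u)+\frac{\sigma_\eps}2W_\eps(u)$, where
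\[
P_\eps(u)=\int_\Om\Big(\frac\eps2|\nabla u|^2+\frac{F(u)}\eps\Big)dx,\qquad
W_\eps(u)=\frac1\eps\int_\Om\Big(-\eps\Delta u+\frac{F'(u)}\eps\Big)^2dx .
\]
The weights $\sigma_\eps>0$ satisfy
\begin{equation}\label{eq:sigma}
\sigma_\eps\to\sigma_0\in[0,\infty),\qquad \eps^2/\sigma_\eps\to0,
\end{equation}
which we assume throughout. The potential vanishes at the well $0$ and at the obstacle $1/4$. Since $F'(1/4)\neq0$, the Willmore term $W_\eps$ prevents the second value from forming a bulk phase. The expected profile across the interface is the homoclinic solution of $q''=F'(q)$,
\[
q(t)=\frac1{4\cosh^2(t/2)},\qquad\text{with energy}\quad c_F=\int_\R|q'|^2\,dt=2\int_0^{1/4}\sqrt{2F}\,ds=\frac1{30}.
\]
As $q$ is even, no orientation is involved. Sequences $\{u_\eps\}$ of bounded energy tend to $0$ in $L^1(\Om)$, and the interface has to be recovered from the energy measures. These measures and the discrepancy are
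\[
\mu_\eps=\Big(\frac\eps2|\nabla u_\eps|^2+\frac{F(u_\eps)}\eps\Big)\LL^d,\qquad
\xi_\eps=\frac\eps2|\nabla u_\eps|^2-\frac{F(u_\eps)}\eps .
\]

The analysis in \cite{BCM} covers the case $d=1$ and the case of radial functions on an annulus. In the latter, the limit of $\mu_\eps/c_F$ is a finite sum of spheres with integer multiplicities, and $\E_\eps$ $\Gamma$-converges to a combination of their area and Willmore energy \cite[Theorem 2.1]{BCM}. The problem without symmetry was left open. It consists of two questions: whether the Willmore term really enforces the profile $q$, and what the limit energy is. We address both, for every $d\ge2$.

\medskip

The answer to the first question depends on the dimension. For $R\ge1$, $L>0$ and $B_{R\eps}(x)\subset\Om$, we measure the distance to a planar bump passing near $x$ by
\[
D^{R,L}_\eps(x)=\min_{\nu\in\Sph^{d-1},\,|t|\le L}\|u_\eps(x+\eps\,\cdot)-q_{\nu,t}\|_{H^2(B_R)},
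\qquad q_{\nu,t}(y)=q(\nu\cdot y+t).
\]

\begin{theorem}\label{thm:profile}
Let $d\ge2$ and $\kappa_\eps=\eps^{1/d}\sigma_\eps^{-1/2}$.

(i) {\bf Stabilization.} Assume that $\kappa_\eps\to0$, that is $\sigma_\eps\gg\eps^{2/d}$. Let $u_\eps\in\A(\Om)$ satisfy $\sup_\eps\E_\eps(u_\eps)<\infty$, and let $K\subset\Om$ be compact. Then:
\begin{itemize}
\item[(a)] $\int_K|\xi_\eps|\,dx\le C\kappa_\eps^{d/(d+2)}$, with $C$ independent of $\eps$;
\item[(b)] for every $\tau>0$ there exists $L>0$ such that, for all $R\ge1$ and $\delta>0$,
\[
\limsup_{\eps\to0}\mu_\eps\big(\{x\in K:\ D_\eps^{R,L}(x)>\delta\}\big)\le\tau ;
\]
\item[(c)] if $\mu_\eps\wto\mu$, then for all $\varphi\in\mathcal C_c(\Om)$ and $\psi\in\mathcal C_c((0,1/4))$,
\[
\int_0^{1/4}\psi(s)\int_{\partial^*\{u_\eps>s\}}\varphi\,d\HH^{d-1}\,ds\to\frac2{c_F}\int_0^{1/4}\psi\,ds\int_\Om\varphi\,d\mu .
\]
\end{itemize}

(ii) {\bf Optimality.} Assume that $\sigma_\eps=O(\eps^{2/d})$ and let $x_0\in\Om$. For small $\eps$, there exist $u_\eps\in\A(\Om)\cap\mathcal C_c^\infty(\Om)$ with $\sup_\eps\E_\eps(u_\eps)<\infty$ and $u_\eps=1/6$ in $B_{\eps^{1/d}}(x_0)$. For this sequence, $\xi_\eps$ does not tend to $0$ in $L^1_{\rm loc}(\Om)$ and (b) fails.
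\end{theorem}

Property (c) says that, on average, the level sets of $u_\eps$ are double copies of an interface with area measure $\mu/c_F$. Up to a subsequence, one of the two cases of the theorem always occurs. For $d=1$ the threshold $\eps^{2/d}$ is the one in \eqref{eq:sigma}, while for $d\geq2$ it is much larger. The functions in (ii) are droplets of the unstable state $1/6$, wrapped in many concentric layers. They concentrate at their center, which explains why they do not appear in the radial problem on an annulus.

\medskip

We turn to the limit energy. Varifold terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:gamma}
Let $d\ge2$ and $\sigma_0>0$.

(i) {\bf Lower bound.} Let $u_\eps\in\A(\Om)$ satisfy $\sup_\eps\E_\eps(u_\eps)<\infty$, and extract a subsequence such that $\mu_\eps\wto\mu$. Then $u_\eps\to0$ in $L^1(\Om)$ and $\mu=c_F\mu_V$, where $V$ is an integral $(d-1)$-varifold in $\Om$ with square integrable mean curvature. Moreover,
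\[
c_F\int_\Om\Big(1+\frac{\sigma_0}2|H_V|^2\Big)d\mu_V\le\liminf_{\eps\to0}\E_\eps(u_\eps).
\]

(ii) {\bf Upper bound.} Let $\Gamma$ be a properly embedded $\mathcal C^2$ hypersurface of an open neighborhood of $\overline\Om$, orientable or not, with $\HH^{d-1}(\Gamma\cap\partial\Om)=0$. Let $\theta:\Gamma\to\N\setminus\{0\}$ be locally constant. There exist $u_\eps\in\A(\Om)$ such that $u_\eps\to0$ in $L^1(\Om)$, $\mu_\eps\wto c_F\theta\HH^{d-1}\restr(\Gamma\cap\Om)$ and
\[
\lim_{\eps\to0}\E_\eps(u_\eps)=c_F\int_{\Gamma\cap\Om}\Big(1+\frac{\sigma_0}2|H_\Gamma|^2\Big)\theta\,d\HH^{d-1}.
\]
If $\Gamma$ is a compact subset of $\Om$, then $u_\eps$ has compact support in $\Om$.
\end{theorem}

\begin{remark}
The last assertion shows that the result also applies with the boundary condition $u\in H^2_0(\Om)$ used in \cite[Section 2]{BCM}. Part (i) makes no regularity assumption on the limit. Part (ii) is restricted to smooth interfaces, as in the double-well theory \cite{RS}. We do not decide whether the lower bound is attained at singular varifolds such as triple junctions.
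\end{remark}

When the weight vanishes, the quantization found in the radial setting does not persist, whatever the rate at which $\sigma_\eps$ tends to zero. This is an easy consequence of the construction behind Theorem \ref{thm:gamma}(ii).

\begin{theorem}\label{thm:zero}
Let $d\ge2$, $\sigma_0=0$, and let $\mu$ be any finite nonnegative Radon measure in $\Om$. If $u_\eps\in\A(\Om)$ and $\mu_\eps\wto\mu$, then $\mu(\Om)\le\liminf_\eps\E_\eps(u_\eps)$. Conversely, there exist compactly supported $u_\eps\in\A(\Om)$ such that $u_\eps\to0$ in $L^1(\Om)$, $\mu_\eps\wto\mu$ and $\E_\eps(u_\eps)\to\mu(\Om)$.
\end{theorem}

For a double-well potential and a fixed weight, the counterpart of Theorem \ref{thm:gamma} is the modified conjecture of De Giorgi. The upper bound is due to Bellettini and Paolini \cite{BP}. The lower bound was proved by R\"oger and Sch\"atzle \cite{RS} for $d=2,3$ and by Nagase and Tonegawa \cite{NT} for $d=2$, building on \cite{Chen,HT}; see \cite{recent} for recent work on that functional. We keep the general scheme of \cite{HT,RS}: the discrepancy vanishes, the limit is rectifiable, and its multiplicity is an integer. In those papers the positive part of the discrepancy is controlled by blow-up and maximum principle arguments related to Modica's gradient bound \cite{Modica}. The negative part is then controlled through a monotonicity formula.

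To reach the threshold of Theorem \ref{thm:profile}, where $W_\eps$ diverges, we need an estimate with the exact dependence on $W_\eps$. We prove in Proposition \ref{prop:disc} that
\begin{equation}\label{eq:key}
\|\xi_\eps\|_{L^{d/(d-1)}(K)}\le C\Big(P_\eps(u_\eps)+\sqrt{P_\eps(u_\eps)W_\eps(u_\eps)}\Big).
\end{equation}
The positive part of $\xi_\eps$ is bounded in $W^{1,1}$ by a single integration by parts. This uses the classical divergence structure of the scalar curvature of level sets, which also enters the phase-field approximation of the Gaussian curvature in \cite{BM}. Adding the positive part as a pressure to the stress tensor makes that tensor positive semidefinite, and its least eigenvalue is then the negative part of $\xi_\eps$. Serre's compensated integrability \cite{Serre} gives \eqref{eq:key}. Since the energy lives on a set of volume of order $\eps$, H\"older's inequality gains the factor $\eps^{1/d}$.

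For integrality, we reduce the problem to a single line normal to the interface by means of Allard's strong constancy lemma \cite{Allard86}. On this line we count the transitions between the well and the obstacle. Their number is even because the field is in the same well on both sides. A parity count of this kind was used by Babadjian, Buet and Goldman \cite{BBG} for a double-well potential with one penalized phase; see also \cite{HT}.

\medskip

Section \ref{sec:prelim} collects notation and known results. In Section \ref{sec:profile} we establish \eqref{eq:key} and Theorem \ref{thm:profile}. Theorems \ref{thm:gamma} and \ref{thm:zero} are proved in Section \ref{sec:gamma}. The Appendix contains the version of the constancy lemma that we need.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and varifolds}

We write $|A|=\LL^d(A)$ for the Lebesgue measure, $\HH^{d-1}$ for the Hausdorff measure, $\partial^*$ for the reduced boundary and $B_\varrho=B_\varrho(0)$. The symbol $\wto$ denotes convergence of measures against compactly supported continuous functions. The parameter $\eps\in(0,1]$ runs through a sequence tending to $0$.

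We refer to \cite{Allard72,Simon} for varifolds. A hyperplane is identified with the orthogonal projection $\Pi$ onto it. A $(d-1)$-varifold $V$ in $\Om$ is a Radon measure on the pairs $(x,\Pi)$ with $x\in\Om$. Its weight $\mu_V$ is its projection on $\Om$, and its first variation is
\[
\delta V(X)=\int DX(x):\Pi\,dV(x,\Pi),\qquad X\in\mathcal C^1_c(\Om;\R^d).
\]
We say that $V$ has square integrable mean curvature if $\delta V(X)=-\int H_V\cdot X\,d\mu_V$ for some $H_V\in L^2(\mu_V;\R^d)$. It is rectifiable if $V=\theta\HH^{d-1}\restr M\otimes\delta_{T_xM}$ for a countably rectifiable set $M$, and integral if in addition $\theta$ takes integer values. If $V$ is rectifiable, its blow-ups at $\mu_V$-a.e. $x$ converge as varifolds to the plane $T_xM$ with constant multiplicity $\theta(x)$.

We use Allard's rectifiability theorem \cite[Section 5.5]{Allard72} in the following form.

\begin{theorem}\label{thm:allard}
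If $\delta V$ is a Radon measure and $\liminf_{\varrho\to0}\varrho^{1-d}\mu_V(B_\varrho(x))>0$ for $\mu_V$-a.e. $x$, then $V$ is rectifiable.
\end{theorem}

\subsection{Positive tensors}

The divergence of a matrix field is taken row by row. The next inequality is due to Serre \cite{Serre}. The version stated here follows from the one for smooth fields by mollification and Fatou's lemma.

\begin{theorem}\label{thm:serre}
Let $A\in W^{1,1}(\R^d;\R^{d\times d})$ have compact support and take symmetric positive semidefinite values. Then
\[
\int_{\R^d}(\det A)^{\frac1{d-1}}\,dx\le C_d\Big(\int_{\R^d}|\dv A|\,dx\Big)^{\frac d{d-1}}.
\]
\end{theorem}

\subsection{Phase fields}

We have $F'(s)=s-6s^2$ and $|q'|^2=2F(q)$. The following elementary bounds will be used:
\begin{equation}\label{eq:F}
\begin{aligned}
&0\le F(s)\le \tfrac12s^2,\quad |F''(s)|\le2,\quad s^2\le C\big(F(s)+F'(s)^2\big)&&\text{on }[0,1/4],\\
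&F(s)\ge \tfrac13s^2,\quad F'(s)\ge \tfrac12s&&\text{on }[0,1/12].
\end{aligned}
\end{equation}
Given $\eps$ and $u\in\A(\Om)$, we set
\[
e=\frac\eps2|\nabla u|^2+\frac{F(u)}\eps,\qquad \xi=\frac\eps2|\nabla u|^2-\frac{F(u)}\eps,\qquad f=-\eps\Delta u+\frac{F'(u)}\eps ,
\]
and we add an index when dealing with a sequence. We write $\xi^\pm=\max\{\pm\xi,0\}$ and $\nu=\nabla u/|\nabla u|$, with $\nu$ a fixed unit vector where $\nabla u=0$. Note that
\begin{equation}\label{eq:elem}
\eps|\nabla u|^2=e+\xi,\qquad \frac{2F(u)}\eps=e-\xi,\qquad 0\le e-\sqrt{2F(u)}\,|\nabla u|\le|\xi|\le e .
\end{equation}
The functions $e$, $\xi$ and the stress tensor $T=e\,{\rm Id}-\eps\nabla u\otimes\nabla u$ are of class $W^{1,1}$, and
\begin{equation}\label{eq:stress}
\dv T=f\nabla u .
\end{equation}
We shall also use the corrected tensor
\begin{equation}\label{eq:S}
S=T+\xi^+{\rm Id}=\eps|\nabla u|^2({\rm Id}-\nu\otimes\nu)+\xi^-{\rm Id}.
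\end{equation}
It has the eigenvalue $\xi^-$ in the direction $\nu$ and the eigenvalue $m:=e+\xi^+$ on $\nu^\perp$. These satisfy
\begin{equation}\label{eq:m}
0\le\xi^-\le e\le m\le2e .
\end{equation}

\section{Stabilization of the profile}\label{sec:profile}

In the first two subsections, $u\in\A(\Om)$ and $\eps\in(0,1]$ are fixed, $P=P_\eps(u)$ and $W=W_\eps(u)$. The set $K\subset\Om$ is compact, and $\zeta\in\mathcal C_c^\infty(\Om;[0,1])$ equals $1$ on $K$. Constants depend only on $d$, $K$ and $\Om$.

\subsection{Concentration of the energy}

The following estimates show that the energy is carried by a set of volume of order $\eps$, and by no much smaller set. The third one is a variant of the localization estimate in \cite[Section 2.1]{BCM}, which is itself adapted from the double-well case, see \cite{Chen}.

\begin{lemma}\label{lem:basic}
For $1\le i\le d$ and $0<\eta\le1/24$,
\begin{align}
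\eps^3\int_K|\nabla\partial_iu|^2\,dx&\le C\Big(\eps\int_\Om|\partial_iu|^2\,dx+\eps^2W\Big),\label{eq:H2}\\
\int_K\Big(\frac{u^2}\eps+\eps e^2\Big)dx&\le C(P+\eps^2W),\label{eq:vol}\\
\int_{K\cap\{u\le\eta\}}e\,dx&\le C\big((\eta+\eps)P+\eps^2W\big).\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
The function $w=\partial_iu\in H^1(\Om)$ solves $-\eps^2\Delta w=\eps\partial_if-F''(u)w$. Testing with $\zeta^2w$ and using Young's inequality, we get
\[
\eps^2\int\zeta^2|\nabla w|^2\le C\int_\Om(w^2+f^2).
\]
Multiplying by $\eps$ gives \eqref{eq:H2}.

For every Lipschitz function $g$,
\begin{equation}\label{eq:test}
\int\zeta^2\Big(\eps g'(u)|\nabla u|^2+\frac{F'(u)g(u)}\eps\Big)=\int\zeta^2fg(u)-2\eps\int\zeta g(u)\nabla\zeta\cdot\nabla u .
\end{equation}
The choice $g=F'$ and Young's inequality yield $\eps^{-1}\int\zeta^2F'(u)^2\le C(P+\eps^2W)$. By \eqref{eq:F}, this bounds the first term of \eqref{eq:vol}. Next, from $\int\zeta^4|\nabla u|^4=-\int u\dv(\zeta^4|\nabla u|^2\nabla u)$, the bound $|u|\le1/4$ and the Cauchy--Schwarz inequality, we obtain
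\[
\int\zeta^4|\nabla u|^4\le C\int\zeta^4|D^2u|^2+C\int_\Om|\nabla u|^2 .
\]
This holds first for smooth $u$, and then in general by mollification. Since $\eps e^2\le C\eps^3|\nabla u|^4+CF(u)/\eps$, estimate \eqref{eq:H2} on the support of $\zeta$ completes the proof of \eqref{eq:vol}.

Finally, let $g$ be the continuous function which equals $s$ on $[0,\eta]$, is affine on $[\eta,1/12]$ and vanishes on $[1/12,1/4]$. Then $g'\ge-24\eta$. By \eqref{eq:F}, we have $g^2\le2F'g$ and $g^2\le3F$, while $F'g\ge F$ on $[0,\eta]$. In particular,
\[
|fg(u)|\le\eps f^2+\frac{F'(u)g(u)}{2\eps},\qquad g(u)|\nabla u|\le Ce .
\]
Inserting these bounds in \eqref{eq:test} gives $\frac12\int_{\{u\le\eta\}}\zeta^2e\le48\eta P+\eps^2W+C\eps P$.
\end{proof}

\subsection{The discrepancy}

We now prove \eqref{eq:key}. Apart from its smoothness, the only property of $F$ used here is that it is nonnegative on the range of $u$. This is what the obstacle guarantees.

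\begin{proposition}\label{prop:disc}
We have
\[
\int_K\big(|\nabla\xi^+|+|\dv S|\big)\,dx+\|\xi\|_{L^{d/(d-1)}(K)}\le C\big(P+\sqrt{PW}\big).
\]
\end{proposition}

\begin{proof}
{\sf Step 1.} We claim that, with norms in $L^2(\Om)$,
\begin{equation}\label{eq:modica}
\int\zeta|\nabla\xi^+|\,dx\le\|\nabla u\|\,\Big(3\|\zeta f\|+2\eps\big\||\nabla\zeta|\,|\nabla u|\big\|\Big).
\end{equation}
Mollifications of $u$ take values in $[0,1/4]$ and converge in $H^2$ near the support of $\zeta$, and the left-hand side is lower semicontinuous. We may therefore assume that $u$ is smooth.

Set $z=|\nabla u|^2$ and $Y=D^2u\,\nabla u-\Delta u\,\nabla u$, so that
\begin{equation}\label{eq:gradxi}
\nabla\xi=\eps Y-f\nabla u .
\end{equation}
On $\{z>0\}$, let $\Pi={\rm Id}-\nu\otimes\nu$ and split the Hessian into $a=\nu\cdot D^2u\,\nu$, $b=\Pi D^2u\,\nu$ and $A=\Pi D^2u\,\Pi$. Then
\[
Y=\sqrt z\,\big(b-(\tr A)\nu\big),\qquad \nabla z=2\sqrt z\,(a\nu+b),
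\]
\[
\dv Y=|D^2u|^2-(\Delta u)^2=|A|^2-(\tr A)^2+2|b|^2-2a\tr A .
\]
Let $k=|Y|/\sqrt z$, so that $k^2=|b|^2+(\tr A)^2$. We find
\begin{equation}\label{eq:divY}
\dv\frac Yz=\frac{|A|^2-(\tr A)^2}z\ge-\frac{k^2}z .
\end{equation}

Fix $\delta>0$. Since $F(u)\ge0$, we have $\xi\le\eps z/2$, and in particular $z\ge2\delta/\eps$ on $\{\xi\ge\delta\}$. The vector field $\zeta^2(\xi-\delta)^+Y/z$ is thus Lipschitz with compact support, and its divergence has zero integral. On $\{\xi>\delta\}$, \eqref{eq:gradxi} and \eqref{eq:divY} give
\[
\nabla\xi\cdot\frac Yz\ge\eps k^2-|f|k,\qquad
(\xi-\delta)\dv\frac Yz\ge-\frac\eps2k^2,\qquad
2(\xi-\delta)\frac{|Y|}z\le\eps|\nabla u|\,k .
\]
Consequently,
\[
\frac\eps2\int_{\{\xi>\delta\}}\zeta^2k^2\le\int_{\{\xi>\delta\}}\zeta k\,\big(\zeta|f|+\eps|\nabla\zeta||\nabla u|\big).
\]
We apply the Cauchy--Schwarz inequality and let $\delta\to0$ to obtain
\[
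\eps\|\zeta k\|_{L^2(\{\xi>0\})}\le2\|\zeta f\|+2\eps\big\||\nabla\zeta||\nabla u|\big\|.
\]
By \eqref{eq:gradxi}, $|\nabla\xi|\le|\nabla u|(\eps k+|f|)$ on $\{\xi>0\}$, and \eqref{eq:modica} follows.

\medskip

{\sf Step 2.} Since $\eps\|\nabla u\|^2\le2P$ and $\|f\|^2=\eps W$, the right-hand side of \eqref{eq:modica} is at most $C\Lambda$, where $\Lambda=P+\sqrt{PW}$. By \eqref{eq:stress} and \eqref{eq:S}, $\dv S=f\nabla u+\nabla\xi^+$. As $\xi^++|S|\le Ce$, we deduce that
\[
\int\zeta|\dv S|+\int|\dv(\zeta S)|+\int|\nabla(\zeta\xi^+)|\le C\Lambda .
\]
The Sobolev inequality gives $\|\zeta\xi^+\|_{L^{d/(d-1)}}\le C\Lambda$. By \eqref{eq:m}, the tensor $\zeta S$ is positive semidefinite and $\det(\zeta S)\ge(\zeta\xi^-)^d$. Theorem \ref{thm:serre} then gives $\|\zeta\xi^-\|_{L^{d/(d-1)}}\le C\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:profile}: stabilization}

We start with a local form of the equality case in Modica's bound.

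\begin{lemma}\label{lem:rigid}
For all $R\ge1$ and $\delta>0$ there exists $\gamma>0$ with the following property. If $v\in\A(B_{2R})$ and
\[
\int_{B_{2R}}\Big(\big|\tfrac12|\nabla v|^2-F(v)\big|+|\Delta v-F'(v)|^2\Big)dy\le\gamma ,
\]
then $\|v-q_{\nu,t}\|_{H^2(B_R)}\le\delta$ for some $\nu\in\Sph^{d-1}$ and $t\in\R$.
\end{lemma}

\begin{proof}
Suppose that $v_j$ is a sequence of counterexamples for which the integral tends to $0$. By interior elliptic estimates, $v_j$ is bounded in $H^2_{\rm loc}(B_{2R})$, so a subsequence converges in $L^2_{\rm loc}$ to some $v$. Then $\Delta v_j\to F'(v)$ in $L^2_{\rm loc}$, and the convergence is strong in $H^2_{\rm loc}$. The limit is a bounded solution of $\Delta v=F'(v)$, hence real analytic, and it satisfies $|\nabla v|^2=2F(v)$.

Assume first that $0<v<1/4$ at some point. Near this point $v=q(s)$ for a smooth function $s>0$. The two equations read $|\nabla s|=1$ and $\Delta s=0$, whence $|D^2s|^2=\frac12\Delta|\nabla s|^2=0$. Thus $v=q_{\nu,t}$ in an open set, and in all of $B_{2R}$ by analyticity.

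Otherwise $v\equiv0$ or $v\equiv1/4$. The second case is excluded because $F'(1/4)\ne0$. In the first case, $v$ is the limit of $q_{\nu,t}$ in $H^2(B_R)$ as $t\to\infty$. In all cases we reach a contradiction.
\end{proof}

Let now $u_\eps$ be as in Theorem \ref{thm:profile}(i). From here on, constants may also depend on the energy bound and on $\sup_\eps\sigma_\eps$. We have $P_\eps(u_\eps)\le C$ and $W_\eps(u_\eps)\le C/\sigma_\eps$. Hence $\eps+\eps^2W_\eps(u_\eps)\le C\kappa_\eps$. By \eqref{eq:vol}, for $\eta>0$ and every Borel set $A\subset K$,
\begin{equation}\label{eq:two}
|K\cap\{u_\eps>\eta\}|\le\frac{C\eps}{\eta^2},\qquad \mu_\eps(A)\le C\Big(\frac{|A|}\eps\Big)^{1/2}.
\end{equation}

\medskip

\noindent{\sf Step 1: proof of (a).} We use \eqref{eq:tail} on $\{u_\eps\le\eta\}$. On the complement we use H\"older's inequality, Proposition \ref{prop:disc} and \eqref{eq:two}. This gives
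\[
\int_K|\xi_\eps|\le C(\eta+\kappa_\eps)+C\sigma_\eps^{-1/2}\Big(\frac\eps{\eta^2}\Big)^{1/d}
=C\big(\eta+\kappa_\eps+\kappa_\eps\eta^{-2/d}\big).
\]
The choice $\eta=\kappa_\eps^{d/(d+2)}$ is admissible for small $\eps$ and proves (a).

We record a consequence. On $\{u_\eps\ge1/4-\eta\}$ we have $e_\eps=\xi_\eps+2F(u_\eps)/\eps\le|\xi_\eps|+C\eta/\eps$, and the part of this set in $K$ has volume at most $C\eps$. Together with \eqref{eq:tail}, this shows that for $0<\eta\le1/24$,
\begin{equation}\label{eq:ends}
\limsup_{\eps\to0}\mu_\eps\big(K\cap\{u_\eps\notin(\eta,1/4-\eta)\}\big)\le C\eta .
\end{equation}

\medskip

\noindent{\sf Step 2: proof of (b).} Fix $\eta$ such that the right-hand side of \eqref{eq:ends} is at most $\tau/2$. Then fix $L>1$ such that $q(L-1)\le\eta/4$. For $r\in(0,1)$, let $\bar u_\eps(x)$ be the mean of $u_\eps$ on $B_{r\eps}(x)$. For small $\eps$,
\[
\int_K|u_\eps-\bar u_\eps|^2\le r^2\eps^2\int_\Om|\nabla u_\eps|^2\le Cr^2\eps .
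\]
By Chebyshev's inequality and \eqref{eq:two}, the set $A_\eps=K\cap\{|u_\eps-\bar u_\eps|>\eta/2\}$ satisfies $\mu_\eps(A_\eps)\le Cr/\eta$. We fix $r$ so that this is at most $\tau/2$.

Let $R\ge1$ and $\delta>0$. Decreasing $\delta$, we may assume that $\delta|B_r|^{-1/2}<\eta/4$. With $\gamma$ given by Lemma \ref{lem:rigid}, let
\[
A'_\eps=\Big\{x\in K:\ \eps^{1-d}\int_{B_{2R\eps}(x)}\big(|\xi_\eps|+\eps f_\eps^2\big)>\gamma\Big\}.
\]
If $K'\subset\Om$ is a compact neighborhood of $K$, then Fubini's theorem and (a) give
\[
|A'_\eps|\le CR^d\gamma^{-1}\eps\int_{K'}\big(|\xi_\eps|+\eps f_\eps^2\big)=o(\eps).
\]
Hence $\mu_\eps(A_\eps')\to0$ by \eqref{eq:two}.

Consider $x\in K\setminus(A_\eps\cup A'_\eps)$ with $u_\eps(x)>\eta$. Lemma \ref{lem:rigid} applies to $v=u_\eps(x+\eps\,\cdot)$ and provides $\nu$ and $t$. The mean of $v$ on $B_r$ exceeds $\eta/2$, so that of $q_{\nu,t}$ exceeds $\eta/4$. This forces $|t|\le L$. Therefore $D^{R,L}_\eps(x)\le\delta$, and (b) follows.

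\medskip

\noindent{\sf Step 3: proof of (c).} By the coarea formula, the quantity to be studied is $\int\varphi\psi(u_\eps)|\nabla u_\eps|$. It is bounded by $C_\psi\|\varphi\|_\infty$, so we may assume that $\varphi$ is smooth and nonnegative. Up to a subsequence, the image of $\varphi\mu_\eps$ under $u_\eps$ converges to a measure $\lambda$ on $[0,1/4]$ of mass $\int\varphi\,d\mu$. By \eqref{eq:ends}, $\lambda$ does not charge the endpoints.

For $g\in\mathcal C^1_c((0,1/4))$,
\[
\int\varphi\Big(\eps g'(u_\eps)|\nabla u_\eps|^2+\frac{F'(u_\eps)g(u_\eps)}\eps\Big)
=\int\varphi f_\eps g(u_\eps)-\eps\int g(u_\eps)\nabla\varphi\cdot\nabla u_\eps .
\]
By \eqref{eq:two}, the right-hand side is bounded in absolute value by $C(\eps^2W_\eps(u_\eps))^{1/2}+C\eps^{1/2}$, which tends to $0$. Using \eqref{eq:elem} and (a) on the left-hand side, we obtain
\[
\int\Big(g'+\frac{F'g}{2F}\Big)d\lambda=0 .
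\]
Taking $g=h/\sqrt{2F}$, this reads $\int h'(2F)^{-1/2}d\lambda=0$ for every $h\in\mathcal C_c^1((0,1/4))$. Thus $\lambda=a\sqrt{2F}\,ds$ for a constant $a$, and comparing masses gives $a=2c_F^{-1}\int\varphi\,d\mu$. By \eqref{eq:elem} and (a) again,
\[
\int\varphi\psi(u_\eps)|\nabla u_\eps|\to\int\frac\psi{\sqrt{2F}}\,d\lambda=a\int_0^{1/4}\psi\,ds .
\]
The limit does not depend on the subsequence, which proves (c).\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:profile}: optimality}

We connect the constants $1/6$ and $0$ by drifting slowly through the periodic solutions of $p''=F'(p)$.

\medskip

\noindent{\sf Step 1.} For $a\in[0,1/6]$, let $p_a$ be the solution with $p_a(0)=a$ and $p_a'(0)=0$. Then $p_0\equiv0$ and $p_{1/6}\equiv1/6$. For $0<a<1/6$ we have $|p_a'|^2=2F(p_a)-2F(a)$. Hence $p_a$ oscillates periodically between $a$ and the point of $(1/6,1/4)$ at which $F$ takes the value $F(a)$.

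The minimal period depends continuously on $a$, and tends to $2\pi$ as $a\to1/6$ because $F''(1/6)=-1$. As $a\to0$, the time spent above $1/12$ in one period tends to the length of $\{q>1/12\}$. By \eqref{eq:F}, the time spent below $1/12$ is at most
\[
2\int_a^{1/12}\frac{ds}{\sqrt{(s^2-a^2)/2}}\le C(1+|\log a|).
\]
Passing to a multiple if needed, each $p_a$ with $0<a<1/6$ has a period $\ell(a)$ such that
\[
1\le\ell(a)\le C(1+|\log a|).
\]
We set $\ell(0)=1$. Finally, smooth dependence on the initial datum gives
\begin{equation}\label{eq:dep}
\|p_a-p_b\|_{\mathcal C^2([0,1])}\le C|a-b|\qquad\text{for }a,b\in[0,1/6].
\end{equation}

\medskip

\noindent{\sf Step 2.} Let $n\ge2$ be an integer. For $0\le k\le n$, set $a_k=(n-k)/(6n)$ and $t_k=\sum_{i=1}^k\ell(a_i)$. Then
\[
t_n\le1+C\sum_{j=1}^{n-1}\Big(1+\log\frac{6n}j\Big)\le Cn .
\]
Fix $\beta\in\mathcal C^\infty(\R;[0,1])$ with $\beta=0$ on $(-\infty,1/3]$ and $\beta=1$ on $[2/3,\infty)$. We define $w=1/6$ on $(-\infty,0]$, $w=0$ on $[t_n,\infty)$, and
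\[
w(t_{k-1}+t)=(1-\beta(t))p_{a_{k-1}}(t)+\beta(t)p_{a_k}(t)\qquad\text{for }0\le t\le\ell(a_k),\ 1\le k\le n .
\]
By periodicity the pieces match smoothly. We have $0\le w\le1/4$ and $|w'|\le C$. Moreover, by \eqref{eq:dep},
\[
|w''-F'(w)|\le C/n\qquad\text{on }\R .
\]

\medskip

\noindent{\sf Step 3.} Take $n=\lceil\eps^{1/d-1}\rceil$ and
\[
u_\eps(x)=w\Big(\frac{|x-x_0|}\eps-n\Big).
\]
This function is smooth and equals $1/6$ in $B_{\eps^{1/d}}(x_0)$. It is supported in a ball centered at $x_0$ of radius $C\eps n\le C\eps^{1/d}$, whose volume is at most $C\eps$. Since $e_\eps\le C/\eps$, we have $P_\eps(u_\eps)\le C$.

The function $f_\eps$ vanishes in $B_{\eps n}(x_0)$. Outside this ball,
\[
\eps|f_\eps|\le|w''-F'(w)|+\frac{d-1}n|w'|\le\frac Cn .
\]
Thus $|f_\eps|\le C\eps^{-1/d}$ and $W_\eps(u_\eps)\le C\eps^{-2/d}$. The energy is therefore bounded when $\sigma_\eps=O(\eps^{2/d})$.

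On the other hand, $F(1/6)=1/216$, so that
\[
\int_{B_{\eps^{1/d}}(x_0)}|\xi_\eps|=\mu_\eps\big(B_{\eps^{1/d}}(x_0)\big)=\frac{|B_1|}{216}.
\]
The concentric ball of half the radius carries the fraction $2^{-d}$ of this mass. For $x$ in that ball and $\eps$ small, $u_\eps(x+\eps\,\cdot)\equiv1/6$ on $B_1$. This constant is at positive distance in $H^2(B_1)$ from the set of all profiles $q_{\nu,t}$, so (b) fails.\hfill$\Box$

\section{The sharp interface limit}\label{sec:gamma}

\subsection{Proof of Theorem \ref{thm:gamma}: the lower bound}

Since $\sigma_0>0$, both $P_\eps(u_\eps)$ and $W_\eps(u_\eps)$ are bounded, and Theorem \ref{thm:profile}(i) applies. By \eqref{eq:vol} and $0\le u_\eps\le1/4$, we have $u_\eps\to0$ in $L^1(\Om)$. Consider
\[
V_\eps=c_F^{-1}\eps|\nabla u_\eps|^2\LL^d\otimes\delta_{{\rm Id}-\nu_\eps\otimes\nu_\eps},
\qquad \alpha_\eps=\eps^{-1}f_\eps^2\,\LL^d .
\]
We pass to a subsequence which realizes the lower limit of the energy and along which $V_\eps\wto V$ and $\alpha_\eps\wto\alpha$. As $\xi_\eps\to0$ in $L^1_{\rm loc}(\Om)$, \eqref{eq:elem} gives $\mu=c_F\mu_V$.

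By \eqref{eq:stress}, for $X\in\mathcal C_c^1(\Om;\R^d)$,
\[
c_F\,\delta V_\eps(X)=\int(T_\eps+\xi_\eps{\rm Id}):DX=-\int f_\eps\nabla u_\eps\cdot X+\int\xi_\eps\dv X .
\]
Using the Cauchy--Schwarz inequality and passing to the limit, we find
\[
c_F|\delta V(X)|\le\liminf_{\eps\to0}W_\eps(u_\eps)^{1/2}\Big(\int|X|^2d\mu\Big)^{1/2}.
\]
Hence $V$ has square integrable mean curvature and $\int|H_V|^2d\mu\le\liminf_\eps W_\eps(u_\eps)$. Since also $\mu(\Om)\le\liminf_\eps P_\eps(u_\eps)$, the energy inequality follows. The next two propositions show that $V$ is integral.

\begin{proposition}\label{prop:rect}
The varifold $V$ is rectifiable.
\end{proposition}

\begin{proof}
Let $K\subset\Om$ be compact and $\tau>0$. Choose $\varrho_0>0$ such that the closed $2\varrho_0$-neighborhood $K'$ of $K$ lies in $\Om$. For $x\in K$ and $0<\varrho<\varrho_0$, set
\[
I_\eps(x,\varrho)=\int_{B_\varrho(x)}m_\eps,\qquad J_\eps(x,\varrho)=\int_{B_\varrho(x)}|\dv S_\eps| .
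\]
We have $\tr S_\eps\ge(d-1)m_\eps$ and $S_\eps\le m_\eps{\rm Id}$. The divergence theorem applied to $y\mapsto S_\eps(y)(y-x)$ thus gives, for a.e. $\varrho$,
\begin{equation}\label{eq:mono}
(d-1)I_\eps\le\varrho\,\partial_\varrho I_\eps+\varrho J_\eps .
\end{equation}

For $\Lambda>0$, let $Z_\eps$ be the set of $x\in K$ such that $J_\eps(x,\varrho)>\Lambda I_\eps(x,\varrho)$ for some $\varrho<\varrho_0$. By the Besicovitch covering theorem, \eqref{eq:m} and Proposition \ref{prop:disc},
\[
\mu_\eps(Z_\eps)\le\frac C\Lambda\int_{K'}|\dv S_\eps|\le\frac C\Lambda .
\]
We fix $\Lambda$ so that this is at most $\tau$. For $x\in K\setminus Z_\eps$, \eqref{eq:mono} shows that $\exp(\Lambda\varrho)\varrho^{1-d}I_\eps(x,\varrho)$ is nondecreasing in $\varrho$.

Let $L$ be given by Theorem \ref{thm:profile}(b), and define $\delta>0$ by
\[
2\delta=\min_{\nu\in\Sph^{d-1},\,|t|\le L}\|\nabla q_{\nu,t}\|_{L^2(B_1)} .
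\]
If $D_\eps^{1,L}(x)\le\delta$, then $I_\eps(x,\eps)\ge\eps\int_{B_\eps(x)}|\nabla u_\eps|^2\ge\delta^2\eps^{d-1}$. Let $G_\eps$ be the set of points of $K\setminus Z_\eps$ at which $D_\eps^{1,L}\le\delta$. Then $\limsup_\eps\mu_\eps(K\setminus G_\eps)\le2\tau$, and there exists $c>0$ independent of $\eps$ such that
\[
\mu_\eps(B_\varrho(x))\ge c\varrho^{d-1}\qquad\text{for }x\in G_\eps,\ \eps\le\varrho<\varrho_0 .
\]

Let $G$ be the closed set of all subsequential limits of points $x_\eps\in G_\eps$. For $x\in G$ and $\varrho<\varrho_0$, we get $\mu(\overline B_{2\varrho}(x))\ge c\varrho^{d-1}$. Any compact subset of the open set ${\rm int}(K)\setminus G$ is disjoint from $G_\eps$ for small $\eps$, so that $\mu({\rm int}(K)\setminus G)\le2\tau$. As $\tau$ and $K$ are arbitrary, $\mu$ has positive lower $(d-1)$-density $\mu$-almost everywhere. We conclude by Theorem \ref{thm:allard}.
\end{proof}

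\begin{proposition}\label{prop:int}
The multiplicity of $V$ is an integer $\mu_V$-almost everywhere.
\end{proposition}

\begin{proof}
{\sf Step 1: blow-up.} At $\mu_V$-a.e. point $x_0$, the blow-ups of $V$ converge to a plane with multiplicity $\theta=\theta(x_0)$, and $\alpha(B_\varrho(x_0))=O(\varrho^{d-1})$ as $\varrho\to0$. We fix such a point and assume that the plane is $\{x_d=0\}$. We write $x=(x',x_d)$, and use $\nabla'$ and $\Delta'$ for derivatives in $x'$.

Replacing $u_\eps$ by $u_\eps(x_0+\varrho\,\cdot)$ and $\eps$ by $\eps/\varrho$ multiplies $P_\eps$ by $\varrho^{1-d}$ and $W_\eps$ by $\varrho^{3-d}$ on corresponding sets. A diagonal argument followed by a mollification therefore provides $\eps_j\to0$ and smooth functions $u_j\in\A((-3,3)^d)$ such that
\[
\sup_jP_{\eps_j}(u_j)<\infty,\qquad W_{\eps_j}(u_j)\to0,
\]
and whose varifolds $V_j$ converge to $\{x_d=0\}$ with multiplicity $\theta$. The results of Section \ref{sec:profile} apply to this sequence, with weight $1$. In particular $\xi_j\to0$ in $L^1_{\rm loc}$, and \eqref{eq:ends} holds.

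Testing the convergence of $V_j$ with $1-\nu_d^2$, and then applying \eqref{eq:H2} in $(-2,2)^d$ for $i<d$, we find
\begin{equation}\label{eq:tilt}
\eps_j\int_{(-2,2)^d}|\nabla'u_j|^2\to0,\qquad \eps_j^3\int_{(-1,1)^d}|\Delta'u_j|^2\to0 .
\end{equation}

\medskip

{\sf Step 2: the energy on vertical lines.} Let $Q=(-1,1)^{d-1}$, and let $\chi\in\mathcal C_c^\infty((-1,1);[0,1])$ equal $1$ on $[-1/2,1/2]$. The functions
\[
N_j(x')=\int\chi(x_d)\,e_j(x',x_d)\,dx_d
\]
are bounded in $L^1(Q)$ and converge to $c_F\theta$ in the sense of distributions. We integrate the first $d-1$ components of \eqref{eq:stress} against $\chi$. This gives $\nabla'N_j=\dv R_j+r_j$ in $Q$, where
\[
R_j=\int\chi\,\eps_j\nabla'u_j\otimes\nabla'u_j\,dx_d,\qquad
r_j=\int\big(\chi f_j-\chi'\eps_j\partial_du_j\big)\nabla'u_j\,dx_d .
\]
By \eqref{eq:tilt}, $R_j$ and $r_j$ tend to $0$ in $L^1(Q)$. Lemma \ref{lem:const} shows that, up to a subsequence,
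\begin{equation}\label{eq:Nj}
N_j\to c_F\theta\qquad\text{a.e. in }Q .
\end{equation}

\medskip

{\sf Step 3: the first integral on vertical lines.} Let $h_j=\frac12\eps_j^2|\partial_du_j|^2-F(u_j)$. Then $|h_j|\le\eps_je_j$ and
\[
\partial_dh_j=-\partial_du_j\,\big(\eps_jf_j+\eps_j^2\Delta'u_j\big).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:tilt}, both $h_j$ and $\partial_dh_j$ tend to $0$ in $L^1((-1,1)^d)$. The same holds for $u_j^2$, by \eqref{eq:vol}. It also holds for
\[
g_j:=e_j-\sqrt{2F(u_j)}\,|\partial_du_j|,
\]
since $0\le g_j\le|\xi_j|+\sqrt{2F(u_j)}\,|\nabla'u_j|$ by \eqref{eq:elem}. Finally, the limit of the energy measures is carried by $\{x_d=0\}$. Therefore
\[
\omega_j(x'):=\int_{-1}^1\big(|h_j|+|\partial_dh_j|+u_j^2+g_j\big)dx_d+\int_{\{1/2<|x_d|<1\}}e_j\,dx_d
\]
tends to $0$ in $L^1(Q)$, and almost everywhere along a subsequence.

\medskip

{\sf Step 4: counting transitions.} Fix $0<\eta\le1/24$ and set $U_\eta=(\eta,1/4-\eta)$,
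\[
c_\eta=2\int_{U_\eta}\sqrt{2F}\,ds,\qquad
\tau_j(x')=\int_{-1}^1e_j\,{\bf 1}_{\{u_j\notin U_\eta\}}\,dx_d .
\]
By \eqref{eq:ends} and Fatou's lemma, there is a point $x'\in Q$ at which \eqref{eq:Nj} holds, $\omega_j(x')\to0$, and $\liminf_j\tau_j(x')\le C\eta$. Here $C$ does not depend on $\eta$. Let $w_j=u_j(x',\cdot)$.

For large $j$, the bound on $\int w_j^2$ provides $a_j\in(-1,-1/2)$ and $b_j\in(1/2,1)$ at which $w_j<\eta$. Moreover $\sup_{(-1,1)}|h_j(x',\cdot)|\le\omega_j(x')\to0$, while $F$ has a positive minimum on $\overline U_\eta$. Thus, for large $j$, $w_j'$ does not vanish at any point of $(-1,1)$ where $w_j\in\overline U_\eta$.

It follows that $w_j$ maps each connected component of $(a_j,b_j)\cap\{w_j\in U_\eta\}$ monotonically onto $U_\eta$. These components are in one-to-one correspondence with the zeros of $w_j-1/8$ in $(a_j,b_j)$. The zeros are simple, and $w_j-1/8$ is negative at both endpoints. Their number is therefore finite and even, say $2k_j$. Hence
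\[
\int_{(a_j,b_j)\cap\{w_j\in U_\eta\}}\sqrt{2F(w_j)}\,|w_j'|\,dx_d=k_jc_\eta ,
\]
and consequently
\[
|N_j(x')-k_jc_\eta|\le\omega_j(x')+\tau_j(x') .
\]
Letting $j\to\infty$, we obtain $\dist(c_F\theta,c_\eta\N)\le C\eta$. Since $c_\eta\to c_F$ as $\eta\to0$, we conclude that $\theta\in\N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gamma}: the upper bound}\label{sec:upper}

We compose a truncated profile with the distance function, as in \cite{BP,BCM}. The construction does not use that $\sigma_0>0$.

Let $\chi\in\mathcal C_c^\infty((-1,1);[0,1])$ be even and equal to $1$ on $[-1/2,1/2]$, and set $q_\eps(t)=\chi(\sqrt\eps\,t)q(t)$. Since $q$, $q'$ and $q''$ are $O(\exp(-|t|))$, we have $q_\eps\to q$ in $H^2(\R)$ and
\[
|q_\eps''-F'(q_\eps)|\le C\exp\big(-\tfrac12\eps^{-1/2}\big).
\]
For an integer $k\ge1$, define
\[
p_{\eps,k}(s)=\sum_{i=1}^kq_\eps\Big(\frac{s-(2i-k-1)\sqrt\eps}\eps\Big).
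\]
The terms have disjoint supports. Thus $p=p_{\eps,k}$ takes values in $[0,1/4]$. It is even and supported in $(-k\sqrt\eps,k\sqrt\eps)$. As $\eps\to0$,
\begin{equation}\label{eq:1d}
\eps|p'|^2\LL^1\wto kc_F\delta_0,\qquad \frac{2F(p)}\eps\LL^1\wto kc_F\delta_0,\qquad
\frac1\eps\int_\R\Big(\eps p''-\frac{F'(p)}\eps\Big)^2ds\to0 .
\end{equation}

Let $\Om'\supset\overline\Om$ be open and relatively compact in the open set in which $\Gamma$ is properly embedded. At points of $\Om'$ close enough to $\Gamma$, the nearest point projection $\pi$ onto $\Gamma$ is well defined. We set there
\[
u_\eps(x)=p_{\eps,\theta(\pi(x))}\big(\dist(x,\Gamma)\big),
\]
and $u_\eps=0$ elsewhere. Only finitely many values of $\theta$ are involved.

Locally, $\Gamma$ has a signed distance function $r$ of class $\mathcal C^2$, with $|\nabla r|=1$ and $|\Delta r|=|H_\Gamma|$ on $\Gamma$, see \cite[Section 14.6]{GT}. Since $p$ is even, $u_\eps=p(r)$ for either choice of sign. For small $\eps$, we thus have $u_\eps\in\mathcal C^2(\Om')$ and
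\[
e_\eps=\frac\eps2p'(r)^2+\frac{F(p(r))}\eps,\qquad
f_\eps=-\eps p''(r)+\frac{F'(p(r))}\eps-\eps p'(r)\Delta r .
\]
By the coarea formula, \eqref{eq:1d} and the continuity of $\Delta r$,
\[
e_\eps\LL^d\wto c_F\theta\HH^{d-1}\restr\Gamma,\qquad
\eps^{-1}f_\eps^2\LL^d\wto c_F\theta|H_\Gamma|^2\HH^{d-1}\restr\Gamma\qquad\text{in }\Om' .
\]
The limits do not charge $\partial\Om$. Hence $P_\eps(u_\eps)$ and $W_\eps(u_\eps)$ converge to their masses in $\Om$, which gives the announced limit of $\E_\eps(u_\eps)$. The remaining assertions hold because $u_\eps$ vanishes at distance larger than $C\sqrt\eps$ from $\Gamma$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:zero}}

The lower bound follows from $\E_\eps(u_\eps)\ge\mu_\eps(\Om)$.

Let $\mathcal R$ be the set of finite measures which admit a sequence as in the second assertion. Since $\sigma_0=0$, Subsection \ref{sec:upper} shows that $\mathcal R$ contains $c_F\HH^{d-1}\restr\Gamma$ whenever $\Gamma\subset\Om$ is a finite disjoint union of spheres. By a diagonal argument, $\mathcal R$ is closed under weak* convergence accompanied by convergence of the masses.

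Let $x\in\Om$ and $a>0$. Choose $r_n$ such that $n$ spheres of radius $r_n$ have total area $a/c_F$, so that $r_n=Cn^{-1/(d-1)}$. These spheres can be placed disjointly in a cube centered at $x$ whose side is $Cn^{1/d}r_n$, and this quantity tends to $0$. Doing so near finitely many points shows that $\mathcal R$ contains all finite positive combinations of Dirac masses. Every finite nonnegative measure is a weak* limit of such combinations with convergence of the masses, and thus belongs to $\mathcal R$.\hfill$\Box$

\section{Appendix: a constancy lemma}

The following statement is a form of the strong constancy lemma of \cite{Allard86}. We include the short proof by singular integrals, in the spirit of \cite{DDG}.

\begin{lemma}\label{lem:const}
Let $n\ge1$ and let $Q\subset\R^n$ be an open cube. Let $N_j:Q\to\R$, $R_j:Q\to\R^{n\times n}$ and $r_j:Q\to\R^n$ be smooth and satisfy $\nabla N_j=\dv R_j+r_j$. Assume that $R_j\to0$ and $r_j\to0$ in $L^1(Q)$. Assume also that $N_j$ is bounded in $L^1(Q)$ and converges to a constant $c$ in the sense of distributions. Then $N_j\to c$ in measure in $Q$.
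\end{lemma}

\begin{proof}
Let $\varphi\in\mathcal C_c^\infty(Q)$ and $w_j=\varphi(N_j-c)$. Then
\[
\nabla w_j=\dv(\varphi R_j)+g_j,\qquad g_j=\varphi r_j-R_j\nabla\varphi+(N_j-c)\nabla\varphi .
\]
The fields $g_j$ are supported in a fixed compact set, are bounded in $L^1$, and tend to $0$ in the sense of distributions. If $\Phi$ is the fundamental solution of the Laplacian in $\R^n$, then
\[
w_j=\sum_{i,k}\partial_i\Phi*\partial_k\big(\varphi(R_j)_{ik}\big)+\sum_i\partial_i\Phi*(g_j)_i .
\]
Up to a sign, the operator $h\mapsto\partial_i\Phi*\partial_kh$ is a second order Riesz transform, and it is the identity if $n=1$. It is of weak type $(1,1)$, see \cite[Chapter II]{Stein}. The first sum therefore tends to $0$ in measure.

The kernel $\nabla\Phi$ is locally integrable. On a large ball, it is the sum of a smooth compactly supported kernel and a kernel of arbitrarily small $L^1$ norm. The convolutions of $g_j$ with the former are uniformly bounded and tend to $0$ pointwise. The convolutions with the latter are uniformly small in $L^1$. Hence the second sum tends to $0$ in $L^1(Q)$. Since $\varphi$ is arbitrary, the lemma follows.
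\end{proof}

\end{document}
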